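\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\st}{st}
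\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Simple factors of cuspidal Arthur parameters]{Optimal bounds for simple factors in global Arthur parameters of cuspidal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest Arthur $\SL_2$-type, in the dominance order, of a cuspidal automorphic representation of a symplectic, metaplectic, orthogonal or unitary group of given size over a totally imaginary field. We also determine all pairs $(a,b)$ such that a factor $(\tau,b)$, with $\tau$ a cuspidal representation of $\GL_a$, occurs in the global Arthur parameter of such a representation.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\pi$ be an irreducible cuspidal automorphic representation of a classical or metaplectic group $\bG(X)$ over a number field $F$. The endoscopic classification attaches to it an elliptic global $A$-parameter
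\[
 \phi_\pi=\boxplus_{i=1}^r(\tau_i,b_i),
\]
with $\tau_i$ cuspidal on $\GL_{a_i}$. The integer $N=\sum a_ib_i$ is the degree of the standard representation of the dual group. We call the partition $[b_1^{a_1},\dots,b_r^{a_r}]$ of $N$ the \emph{type} of $\pi$. It measures how far $\pi$ is from being tempered, and we ask how large it can be.

Motivated by the $(\tau,b)$-theory of Jiang \cite{J}, Wu \cite[Theorem~5.1]{Wu} bounded $b$ for the factors $(\chi,b)$ in which $\chi$ is a character. This extends work of Kudla and Rallis \cite{KR}. The bound is $b\le n+1$ for $\Sp_{2n}$ and $\Mp_{2n}$, and it is about $N/2$ or more in every case. For $\Sp_{2n}$ over a totally imaginary field, Jiang and Liu \cite{JL1} used Fourier coefficients to show that many more global $A$-packets have no cuspidal member.

We give the optimal answer over totally imaginary fields, for all the groups in \cite{Wu} and for $\tau$ of any rank. Call an integer \emph{good} if it is odd, when the dual group is orthogonal, and if it is even, when the dual group is symplectic. For unitary groups every integer is good. Call a partition \emph{gapless} if its parts are good, consecutive parts differ by at most $2$, and the smallest part is at most $2$. There is a largest gapless partition $\Lambda(N)$ of $N$, which we write down in Section~\ref{sec:param}. For instance, if $2n+1=k^2$, then for $\Sp_{2n}$ it is $[2k-1,2k-3,\dots,3,1]$.

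\begin{thm}[Theorems~\ref{thm:upper} and~\ref{thm:attained}]\label{thm:A}
Let $F$ be totally imaginary. The type of every cuspidal representation of $\bG(X)(\AA)$ is at most $\Lambda(N)$ in the dominance order. Equality holds for some cuspidal representation of $\bG(X')(\AA)$, for some space $X'$ of the same kind and dimension as $X$.
\end{thm}

\begin{thm}[Corollary~\ref{cor:ab} and Theorem~\ref{thm:ab}]\label{thm:B}
Let $F$ be totally imaginary. Let $a,b$ be positive integers with $ab\le N$, and with $a$ even if $b$ is not good. The following are equivalent.
\begin{enumerate}
\item For some $X'$ of the same kind and dimension as $X$, some cuspidal representation of $\bG(X')(\AA)$ has a $(\tau,b)$-factor with $\tau$ on $\GL_a$.
\item Either $b\le a$ or
\[
 N-ab\ \ge\
 \begin{cases}
  \lfloor (b-a)^2/4\rfloor, &\text{for unitary groups};\\[2pt]
  \lceil \frac{b-a}{2}\rceil^2, &\text{for symplectic and even orthogonal groups};\\[2pt]
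  \lfloor \frac{b-a}{2}\rfloor\,(\lfloor \frac{b-a}{2}\rfloor+1), &\text{for metaplectic and odd orthogonal groups}.
 \end{cases}
\]
\end{enumerate}
\end{thm}

The assumptions on $a$ and $b$ in Theorem~\ref{thm:B} hold for every factor of every elliptic parameter. In the symplectic and metaplectic cases $X'=X$. Roughly, the bound says that $a+b\le2\sqrt N$ when $b>a$. For $\Sp_{100}$ the largest values of $b$ for $a=1,2,3,4$ are $19,18,17,16$, while \cite{Wu} gives $b\le51$ for $a=1$. The hypothesis on $F$ cannot be dropped: if $F$ has a real place, then the bound $b\le n+1$ is attained (Remark~\ref{rmk:real}). We do not determine the largest types over such fields.

For unitary groups, the upper bound follows by the method of \cite{JL1} from known results on Fourier coefficients. That method does not suffice in general. For example, the type $[5,5,1,1,1]$ for $\Sp_{12}$ is dual to the orbit $[4,2^4]$, which satisfies the constraint used in \cite{JL1}. It is excluded by Theorem~\ref{thm:A}, since $\Lambda(13)=[5,3,3,1,1]$.

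Our proof uses the Eisenstein series attached to $\tau\boxtimes\pi$. The argument of \cite{Wu} rests on its pole at $s=\half(b+1)$. We look instead at $s=\half(b-1)$. There the Eisenstein series must be holomorphic, although under suitable conditions the $L$-function in its constant term has a pole. Hence some local intertwining operator has a smaller pole than the local $L$-factor. We show that this cannot happen at a complex place, and that at a finite place it forces the rest of the parameter to be large. The comparison of intertwining operators with $L$-factors of the $A$-parameter comes from M{\oe}glin's study of the residual spectrum \cite{M08}. To treat metaplectic and orthogonal groups, we lift to a split group in the stable range, as Gan and Ichino do in \cite{GI2}.

Section~\ref{sec:not} fixes notation. Section~\ref{sec:param} reduces the upper bound to an inequality at each \emph{hole} of a parameter. Section~\ref{sec:eis} deduces this inequality from a local statement, which is proved in Section~\ref{sec:theta}. Section~\ref{sec:appl} contains the upper bounds, and Section~\ref{sec:ext} constructs the cuspidal representations that attain them.

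\section{Notation}\label{sec:not}

Let $E$ be $F$ or a quadratic field extension of $F$, and let $\AA$ be the ring of adeles of $F$. We consider five \emph{families} of groups $\bG(X)$. For $E\ne F$ we have $\rU(X)$. For $E=F$ we have $\Sp(X)$, $\Mp(X)$, $\rO(X)$ with $\dim X$ even, and $\rO(X)$ with $\dim X$ odd. The groups need not be quasi-split. The integer $N=N(X)$ is $\dim X+1$ for $\Sp(X)$, is $\dim X-1$ for odd $\rO(X)$, and is $\dim X$ otherwise. The good integers are the odd ones for $\Sp(X)$ and even $\rO(X)$, the even ones for $\Mp(X)$ and odd $\rO(X)$, and all integers for $\rU(X)$. Our hypothesis on the fields is
\begin{equation}\tag{H}\label{H}
\begin{cases}
\text{$F$ is totally imaginary},&\text{if $E=F$};\\
\text{every archimedean place of $F$ splits in $E$},&\text{if $E\ne F$}.
\end{cases}
\end{equation}

We write $\nu=|\det|$, and $\times$ and $\rtimes$ for normalised parabolic induction. Representations of $\Mp(X)$ are genuine, and their parameters and parabolic induction are taken relative to a fixed additive character. The irreducible representation of $\SL_2(\CC)$ of dimension $k$ is $S_k$. A zero of a meromorphic function counts as a pole of negative order.

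For partitions, $\lambda\le\mu$ is the dominance order and $\lambda\cup\mu$ is the union of the multisets of parts. Unions preserve the order. For $t\ge1$ put
\[
 \st(t)=[t,t-2,t-4,\dots],\qquad T(t)=t+(t-2)+\dots=\lfloor(t+1)^2/4\rfloor,
\]
keeping only positive terms. For $t\le0$, $\st(t)$ is empty and $T(t)=0$.

\section{Global Arthur Parameters}\label{sec:param}

Every irreducible representation in the discrete spectrum of $\bG(X)$ has an elliptic global $A$-parameter $\phi=\boxplus_i(\tau_i,b_i)$ of dimension $\sum a_ib_i=N$, which gives its Satake parameters at almost all places. See \cite[Theorem~2.4]{Wu} and the references there. Here $\tau_i$ is a conjugate self-dual cuspidal representation of $\GL_{a_i}(\AA_E)$, and the pairs $(\tau_i,b_i)$ are distinct. When $E=F$, $\tau_i$ is orthogonal if $b_i$ is good and symplectic otherwise. Its local components have the same sign \cite[Theorem~1.4.2]{Ar}. Like \cite{Wu}, we take the classification of \cite{Ar,Mok} as known; see \cite{AGIKMS,HD} for the results on which it was conditional. We write $\lambda(\phi)=[b_1^{a_1},\dots,b_r^{a_r}]$.

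Let $N$ be a positive integer, even if the good integers are the even ones. Let $\ell$ be the largest good integer with $T(\ell)\le N$. If $E=F$, put $q=N-T(\ell)$ and
\[
 \Lambda(N)=\begin{cases}\st(\ell)\cup[q],&\text{if $q$ is good or zero};\\
 \st(\ell)\cup[q-1,1],&\text{otherwise}.\end{cases}
\]
The second case occurs only when the good integers are the odd ones. If $E\ne F$, subtract $1$ from each of the first $T(\ell+1)-N$ parts of $\st(\ell+1)$ to get
\begin{equation}\label{eq:LU}
 \Lambda(N)=[\ell,\ell-2,\dots,c+1]\cup\st(c),\qquad c=\ell+1-2(T(\ell+1)-N).
\end{equation}
In all cases $\Lambda(N)$ is gapless with largest part $\ell$.

\begin{lem}\label{lem:max}
Every gapless partition $\mu$ of $N$ satisfies $\mu\le\Lambda(N)$.
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda(N)$. Let $E\ne F$, and suppose that $j$ is the first index at which the partial sum of $\mu$ exceeds that of $\Lambda$. Then $\mu_j>\Lambda_j$. For $i>j$ with $\Lambda_i>0$ we get $\mu_i\ge\Lambda_j+1-2(i-j)\ge\Lambda_i$. So $\mu$ has sum greater than $N$, which is absurd.

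Let $E=F$. Then $\mu=\st(\ell-2k)\cup\mu'$, where $k\ge0$ and the parts of $\mu'$ are at most $\ell-2k$. Write $\Lambda=\st(\ell-2k)\cup\Lambda'$. It suffices to show $\mu'\le\Lambda'$. The first $k$ inequalities are clear. This is enough when $\Lambda'$ has at most $k+1$ parts. Otherwise $\Lambda'$ has $k+2$ parts, all odd, and the last is $1$. The number of parts of $\mu'$ is then greater than $k$ and congruent to $k$ modulo $2$. This gives the remaining inequality.
\end{proof}

For positive integers $a,b$, let $\alpha(a,b)$ be the largest integer $\alpha\le\min(a,b)$ such that $b+\alpha-1$ is good. To a factor $(\tau_i,b_i)$ we attach $\alpha_i=\alpha(a_i,b_i)$ and
\[
 J_i=[b_i+\alpha_i-1,\ b_i+\alpha_i-3,\ \dots,\ b_i-\alpha_i+1].
\]
This lists the dimensions of the constituents of $S_{\alpha_i}\otimes S_{b_i}$. It is empty only if $b_i=1$ and $1$ is not good.

For the rest of this section $E=F$. A \emph{hole} of $\phi$ is a good positive integer $t$ which is a part of no $J_i$, but is smaller than a part of some $J_i$. A hole gives a decomposition $\phi=\phi_{>t}\boxplus\phi_{<t}$, where $\phi_{>t}$ consists of the factors whose $J_i$ is non-empty and lies above $t$. We have
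\begin{equation}\label{eq:sep}
 b_i-\alpha_i\ge t+1\quad\text{in }\phi_{>t},\qquad\qquad b_i+\alpha_i\le t-1\quad\text{in }\phi_{<t}.
\end{equation}

\begin{prop}\label{prop:comb}
If $\dim\phi_{<t}\ge T(t)$ for every hole $t$ of $\phi$, then $\lambda(\phi)\le\Lambda(\dim\phi)$.
\end{prop}

\begin{proof}
If $b_i$ is good, let $\mu^i$ be the union of $J_i$ and $a_i-\alpha_i$ copies of $[b_i]$. Otherwise $a_i-\alpha_i$ is even, and we let $\mu^i$ be the union of $J_i$ and $(a_i-\alpha_i)/2$ copies of $[b_i+1,b_i-1]$. Then $[b_i^{a_i}]\le\mu^i$. The set of parts of $\mu^i$ is that of $J_i$, or is $\{2\}$ if $J_i$ is empty. If there is no hole, then $\bigcup\mu^i$ is gapless and Lemma~\ref{lem:max} applies.

Otherwise let $t$ be the largest hole and $N_0=\dim\phi_{<t}$. The formal sum $\phi_{<t}$ inherits the hypothesis, so $\lambda(\phi_{<t})\le\Lambda(N_0)$ by induction on the number of factors. As $N_0\ge T(t)$, the partition $\Lambda(N_0)$ contains $\st(t)$. Its union with the $\mu^i$ coming from $\phi_{>t}$ is therefore gapless, and it dominates $\lambda(\phi)$.
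\end{proof}

At a finite place $v$, the $L$-parameter of $\tau_{i,v}$ is a sum of terms $\rho\otimes S_k$. We identify $\rho$ with a supercuspidal representation of a general linear group, and write $e(\rho)$ for the real number such that $\rho\nu^{-e(\rho)}$ is unitary. Since $\tau_{i,v}$ is unitary and generic, $|e(\rho)|<\half$.

\begin{lem}\label{lem:shape}
Let $t$ be a hole and let $\rho\otimes S_k$ be a summand of $\tau_{i,v}$. If $(\tau_i,b_i)$ is in $\phi_{>t}$, then $b_i-k\ge t+1$. If it is in $\phi_{<t}$ and $k<b_i$, then $b_i+k\le t-1$.
\end{lem}

\begin{proof}
In the first case $\min(a_i,b_i)\le\alpha_i+1<b_i$, so again $k<b_i$. By \eqref{eq:sep} it is enough to show that $k<b_i$ implies $k\le\alpha_i$. If not, then $k=a_i=\alpha_i+1$ and $\rho$ is a quadratic character. So $\tau_i$ has sign $(-1)^{a_i-1}$. This means that $b_i+a_i-1$ is good, contrary to the definition of $\alpha_i$.
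\end{proof}

\section{Eisenstein series attached to $\tau\boxtimes\pi$}\label{sec:eis}

In this section and the next, $E=F$ and $\pi$ is an irreducible cuspidal automorphic representation of $\bG(X)(\AA)$ with parameter $\phi$.

\begin{thm}\label{thm:hole}
If $F$ is totally imaginary, then $\dim\phi_{<t}\ge T(t)$ for every hole $t$ of $\phi$.
\end{thm}

Fix a hole $t$. Choose a factor $(\tau,b)$ of $\phi_{>t}$ with $b$ minimal, with $\tau$ on $\GL_a$. By \eqref{eq:sep}, $b\ge3$, and $b_i\le b-3$ for the factors of $\phi_{<t}$. Put $s_0=\half(b-1)$, $s_i=\half(b_i-1)$ and
\[
 \cL(s)=\prod_v\cL_v(s)=\prod_{(\tau_i,b_i)\in\phi_{>t}}L(s-s_i,\tau\times\tau_i).
\]
Let $X_a$ be the sum of $X$ and $a$ hyperbolic planes. On $\bG(X_a)(F_v)$ we have the unnormalised intertwining operator
\[
 M_v(s):\tau_v\nu^s\rtimes\pi_v\longrightarrow\tau_v\nu^{-s}\rtimes\pi_v.
\]
The following proposition is proved in Section~\ref{sec:theta}.

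\begin{prop}\label{prop:local}
Assume that $v$ is complex, or that $v$ is finite and $\dim\phi_{<t}<T(t)$. Then the order of the pole of $M_v(s)$ at $s_0$ is at least that of $\cL_v(s)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:hole}]
Suppose that $\dim\phi_{<t}<T(t)$. Let $S$ be a finite set of places which contains the archimedean places and all ramification. On sections that are spherical outside $S$, the global intertwining operator $M(s)$ is $\bigotimes_{v\in S}M_v(s)$ multiplied by
\[
 \frac{L^S(2s,\tau,R)}{L^S(2s+1,\tau,R)}\prod_{i}\frac{L^S(s-s_i,\tau\times\tau_i)}{L^S(s+s_i+1,\tau\times\tau_i)},
\]
where $R$ is $\wedge^2$ or $\Sym^2$. At $s=s_0$, every $L$-function here other than those in $\cL^S(s)$ is evaluated at a real point $\ge\frac32$. So it is finite and non-zero. By Proposition~\ref{prop:local}, the order of the pole of $M(s)$ at $s_0$ is at least that of $\cL(s)$.

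The complete $L$-functions in $\cL(s_0)$ are evaluated at real points $\le0$. They do not vanish there, by the functional equation, and the one coming from $(\tau,b)$ has a pole. Thus $M(s)$, and hence the Eisenstein series, has a pole at $s_0>0$. The residue is square-integrable \cite[IV.3.11]{MW3}. Let $\phi^+$ be the parameter of one of its irreducible summands.

To a parameter we attach the multiset of all $\tau_i\nu^x$ with $x=s_i,s_i-1,\dots,-s_i$. By the theorem of Jacquet and Shalika, the multiset of $\phi^+$ is that of $\phi$ together with $\tau\nu^{\pm s_0}$. The number of factors equal to $(\tau,b)$ in a parameter is the multiplicity of $\tau\nu^{s_0}$ minus that of $\tau\nu^{s_0+1}$. So $\phi^+$ contains $(\tau,b)$ twice. This contradicts ellipticity.
\end{proof}

\section{Theta correspondence and local components}\label{sec:theta}

\subsection{Lifting to a split group}
We attach to $\pi$ a representation $\Pi$ in the discrete spectrum of a split symplectic or odd special orthogonal group $H$. For $\Sp(X)$, take $\Pi=\pi$. For $\Mp(X)$ and even $\rO(X)$, take the theta lift to a split group of large rank. It is non-zero and square-integrable by the Rallis inner product formula. For odd $\rO(X)$, lift in the same way to a metaplectic group, and then take the abstract theta lift to a split odd orthogonal group of still larger rank. This lies in the discrete spectrum by a theorem of J.-S.~Li \cite{Li}; see \cite[\S2]{GI2}.

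By the unramified correspondence, the parameter $\Phi$ of $\Pi$ is obtained from $\phi$ by adding at most two factors $(\chi_j,c_j)$ and twisting by a quadratic character. We suppress the twist. We fix a place $v$ and take the $c_j$ large in terms of $\phi$ and $\pi_v$. By \cite[Theorem~1.5.2]{Ar}, $\Pi_v$ is a constituent of
\begin{equation}\label{eq:ind}
 \Xi\rtimes\Pi_0.
\end{equation}
Here $\Pi_0$ is in the local $A$-packet of the bounded part of $\Phi_v$, and $\Xi\times\Xi^\vee$ is the product of the twisted Speh representations attached to the rest of $\Phi_v$.

\subsection{Jacquet modules}
Let $v$ be finite. A \emph{letter} is an irreducible supercuspidal representation of some $\GL_d(F_v)$. Let $\sigma$ be an irreducible representation of a classical or metaplectic group. A sequence of letters $(\rho_1,\dots,\rho_l)$ is a \emph{word} of $\sigma$ if some Jacquet module of $\sigma$ has a subquotient $\rho_1\otimes\dots\otimes\rho_l\otimes\sigma'$ with $\sigma'\ne0$. Equivalently, $\sigma$ embeds in some $\rho_1\times\dots\times\rho_l\rtimes\sigma'$. Adjacent letters of a word may be exchanged if their exponents differ by more than $1$.

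If $\sigma\hookrightarrow\rho\rtimes\sigma'$ with $\sigma'$ irreducible, we say that $\sigma'$ is obtained by \emph{removing} $\rho$. This is possible exactly when $(\rho)$ is a word of $\sigma$. Then $(\rho,w)$ is a word of $\sigma$ for every word $w$ of $\sigma'$. Let $\varepsilon(\rho,\sigma)$ be the largest number of times that $\rho$ can be removed in succession.

To each summand $\rho\otimes S_k$ of each $\tau_{i,v}$ we attach an \emph{array} with $b_i$ rows and $k$ columns. Its entry in row $x$ and column $y$ is
\[
 \rho\nu^{(k-b_i)/2+x-y}.
\]
We delete boxes from these arrays one at a time. A box may be deleted once the boxes above it and to its left have been deleted, and we may stop at any time. The resulting sequence of entries is called a \emph{reading} of $\phi_v$.

\begin{lem}\label{lem:word}
Every word of $\pi_v$ is a reading of $\phi_v$.
\end{lem}

\begin{proof}
We first treat $\Pi_0$, following M{\oe}glin \cite[\S2.2]{M09}. Consider the sum of the members of its packet that give the same character of the component group as $\Pi_0$. By \cite[Theorem~2.2.1]{Ar}, this sum is a linear combination of endoscopic transfers of products of two stable characters. Each stable character transfers to the twisted character of a product of Speh representations. Partial Jacquet functors commute with both transfers \cite[\S6 and Appendix~C]{Xu}. There is no cancellation in the Jacquet module of a sum of representations. Hence each word of $\Pi_0$ is a shuffle of initial segments of sequences that occur in the minimal Jacquet modules of the Speh representations. By \cite{KL}, these segments are the readings of the individual arrays. The geometric lemma for \eqref{eq:ind} now shows that each word of $\Pi_v$ is a reading of $\Phi_v$.

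Next let $\omega$ be the Weil representation of one of the dual pairs $(G,G')$ used above, with $G$ the smaller group. Let $\rho$ be a letter whose exponent is small compared with $c_j$. Only the bottom piece of Kudla's filtration \cite{Ku} of the Jacquet module of $\omega$ involves $\rho$. This gives an embedding of smooth representations of $G'$
\[
 \Hom_G(\omega,\rho\rtimes\Sigma)_{\mathrm{sm}}\hookrightarrow\rho\rtimes\Hom_{G_0}(\omega_0,\Sigma)_{\mathrm{sm}},
\]
where $\omega_0$ belongs to a smaller pair $(G_0,G_0')$ with the same $c_j$. Iterating, we see that a word of a representation of $G$ is a word of the contragredient of its theta lift. By the MVW involution it is a word of the lift itself. So a word of $\pi_v$ is a reading of $\Phi_v$. The array of $(\chi_j,c_j)$ is not used, since its first entry has exponent $(1-c_j)/2$ and does not occur in any word of $\pi_v$.
\end{proof}

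\subsection{Intertwining operators}
Let $\delta$ be an irreducible representation of a general linear group, with cuspidal support the multiset $\supp\delta$. Let $o(\delta,\sigma)$ be the order of the pole at $z=0$ of the intertwining operator $\delta\nu^z\rtimes\sigma\to\delta^\vee\nu^{-z}\rtimes\sigma$. Its composite with the operator in the opposite direction is a scalar, the inverse of the Plancherel measure. Let $d(\delta,\sigma)$ be the order of the pole of this scalar at $z=0$. Then
\begin{equation}\label{eq:do}
 d(\delta,\sigma)\le o(\delta,\sigma)+o(\delta^\vee,\sigma).
\end{equation}

Suppose that $\sigma$ is obtained from $\pi_v$ by removing $\rho_1,\dots,\rho_l$. Let $\sm_\sigma(\rho)$ be the number of boxes with entry $\rho$ in the arrays of $\phi_v$, minus the number of occurrences of $\rho$ among $\rho_1,\rho_1^\vee,\dots,\rho_l,\rho_l^\vee$. Put $\sn_\sigma(\rho)=\sm_\sigma(\rho)-\sm_\sigma(\rho\nu)$. If all letters in $\supp\delta$ have exponent $>\half$, then
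\begin{equation}\label{eq:planch}
 d(\delta,\sigma)=\sum_{\rho\in\supp\delta}\bigl(2\sm_\sigma(\rho)-\sm_\sigma(\rho\nu)-\sm_\sigma(\rho\nu^{-1})\bigr).
\end{equation}
Indeed, the Plancherel measures for $\Pi_v$ are given by the $\gamma$-factors of $\Phi_v$ \cite[Proposition~2.3.1]{Ar}. By \cite[Theorem~12.1]{GI1}, a theta lift changes them by exactly the $\gamma$-factors of $(\chi_j,c_j)$. So those for $\pi_v$ are given by $\phi_v$. Formula \eqref{eq:planch} follows by multiplicativity. The $\wedge^2$ or $\Sym^2$ factor does not contribute, because the exponents exceed $\half$.

\begin{lem}\label{lem:op}
Let $\sigma$ be irreducible and let $\rho$ be a letter.
\begin{enumerate}
\item If $e(\rho)\ne0$, then $o(\rho,\sigma)\le\varepsilon(\rho^\vee,\sigma)$.
\item Let $\sigma'$ be obtained from $\sigma$ by removing $\rho$. If $|e(\rho)-e(\rho')|>1$ for all $\rho'\in\supp\delta^\vee$, then $o(\delta,\sigma)\ge o(\delta,\sigma')$.
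\end{enumerate}
\end{lem}

\begin{proof}
If $\sigma\hookrightarrow\rho'\rtimes\sigma'$, the operator for $(\delta,\sigma)$ is the restriction of the composite
\[
 \delta\nu^z\times\rho'\rtimes\sigma'\xrightarrow{M_1}\rho'\times\delta\nu^z\rtimes\sigma'\xrightarrow{M_2}\rho'\times\delta^\vee\nu^{-z}\rtimes\sigma'\xrightarrow{M_3}\delta^\vee\nu^{-z}\times\rho'\rtimes\sigma'.
\]

(1) Take $\delta=\rho$ and $\rho'=\rho^\vee$. Then $M_1$ is holomorphic at $0$ and $M_3$ has a simple pole. By induction we may assume that $\varepsilon(\rho^\vee,\sigma)=0$. In the Jacquet module of $\rho\rtimes\sigma$, the letter $\rho^\vee$ then comes only from the open cell. The contribution of that cell is thus a direct summand for $z$ near $0$, with a holomorphic projection. This projection gives the intertwining operator.

(2) Take $\rho'=\rho$. Then $M_3$ is holomorphic and invertible at $0$. For a section $f_z$ of $\delta\nu^z\rtimes\sigma$, let $h_z\in\rho\otimes(\delta\nu^z\rtimes\sigma')$ be the value of $M_1f_z$ at the identity. The value of $M_2M_1f_z$ at the identity is the image of $h_z$ under the operator for $(\delta,\sigma')$.

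The integral defining $h_z$ involves only one Bruhat cell $Z$, the one on which $\delta$ passes entirely into the classical factor. Take flat sections whose restriction to the closure of $Z$ has compact support in $Z$, modulo the inducing parabolic subgroup. For these $h_z$ is holomorphic. The Jacquet module of $\sigma$ maps onto $\rho\otimes\sigma'$, so by the geometric lemma $h_0$ can be any vector. Choose it outside the kernel of the leading Laurent coefficient of the operator for $(\delta,\sigma')$. Then $M_2M_1f_z$ has a pole of order at least $o(\delta,\sigma')$.
\end{proof}

Combining \eqref{eq:do}, \eqref{eq:planch} and Lemma~\ref{lem:op}(1), we get
\begin{equation}\label{eq:key}
 \sn_\sigma(\rho)-\sn_\sigma(\rho\nu^{-1})\le\varepsilon(\rho,\sigma)+\varepsilon(\rho^\vee,\sigma)\qquad\text{if }e(\rho)>\half.
\end{equation}
This is an analogue of a well-known inequality between $\varepsilon_i$ and $\varepsilon_i^*$ on the crystal $B(\infty)$; compare \cite{KS}.

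\subsection{Proof of Proposition~\ref{prop:local} at a finite place}
Call a letter $\rho$ \emph{low} if $e(\rho)<-t/2$. Call it \emph{free} if $e(\rho)>\half$ or $1-t/2<e(\rho)<-\half$. The exponents of a low letter and a free letter differ by more than $1$. Lemma~\ref{lem:shape} has two consequences.
\begin{enumerate}
\item[(a)] The first row of each array of $\phi_{>t}$ consists of low letters.
\item[(b)] If a reading has no exponent in $[-\half,\half]$, then every letter that it takes from an array of $\phi_{<t}$ is free.
\end{enumerate}
To see (b), consider a deleted box of exponent $<-\half$. It is joined to the top left corner by a path of deleted boxes, along which the exponent changes by $\pm1$. So the corner has exponent $<-\half$, and $k<b_i$. Then $b_i+k\le t-1$, and all exponents in the array exceed $1-t/2$.

Remove free letters from $\pi_v$ for as long as possible. Let $w$ be the sequence removed and $\sigma$ the result. By (a), a reading equal to $w$ uses only arrays of $\phi_{<t}$. Write
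\[
 \sm_\sigma=\sm_++\sm_0,\qquad\sn_\sigma=\sn_++\sn_0,
\]
where $\sm_+$ counts the boxes of $\phi_{>t}$ and $\sn_+(\rho)=\sm_+(\rho)-\sm_+(\rho\nu)$. The number of boxes of $\phi_{<t}$ with entry $\rho$ is at least $\sm_0(\rho)$. Since $w$ has no low letter,
\begin{equation}\label{eq:pos}
 \sm_0(\rho)\ge0\qquad\text{if }e(\rho)>t/2.
\end{equation}
Moving down a column multiplies the entry by $\nu$. So, by (a) and self-duality, for $e(\rho)>-\half$ the integer $\sn_+(\rho)$ is the number of entries $\rho^\vee$ in first rows of arrays of $\phi_{>t}$. In particular it is zero if $-\half<e(\rho)\le t/2$.

\smallskip
\emph{Step 1: $\sn_\sigma(\rho)\le0$ if $t/2-1<e(\rho)\le t/2$.}
Let $\half<e(\rho')\le t/2$. If $(\rho'^\vee)$ were a word of $\sigma$, then $(w,\rho'^\vee)$ would be a reading with no low letter. By (a) and (b), $\rho'^\vee$ would be free, contrary to the choice of $\sigma$. The letter $\rho'$ is free, so it is not a word of $\sigma$ either. Thus \eqref{eq:key} gives $\sn_\sigma(\rho')\le\sn_\sigma(\rho'\nu^{-1})$.

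Suppose that $\sn_\sigma(\rho)\ge1$, and put $h=\lceil t/2\rceil$. For $0\le j<h$ we get $\sn_0(\rho\nu^{-j})=\sn_\sigma(\rho\nu^{-j})\ge1$. By \eqref{eq:pos},
\[
 \sm_0(\rho\nu^{-j})\ge j+1\qquad(0\le j<h),
\]
and the same holds for the contragredient letters. If $t$ is even, the letters $\rho\nu^{-j}$ have positive exponents, so $\dim\phi_{<t}\ge h(h+1)=T(t)$. If $t$ is odd, their exponents exceed $-\half$, and only the last letter can be counted twice. So $\dim\phi_{<t}\ge h^2=T(t)$. Both contradict the hypothesis.

\smallskip
\emph{Step 2: $\sm_0(\rho)=0$ if $e(\rho)>t/2$.}
Consider the finitely many $\rho$ with $e(\rho)>t/2$ such that $\rho\nu^j$ is an entry of an array for some $j\ge0$. We go through them in order of increasing exponent. Starting from $\sigma$, we remove $\max(\sn_\sigma(\rho),0)$ copies of $\rho^\vee$ at the stage of $\rho$.

To see that this is possible, let $\sigma'$ be the representation reached just before that stage. Then $\sn_{\sigma'}(\rho)=\sn_\sigma(\rho)$. Also $\sn_{\sigma'}(\rho\nu^{-1})\le0$, either by Step~1 or because of the removal made at the stage of $\rho\nu^{-1}$. Finally $\varepsilon(\rho,\sigma')=0$, since otherwise the free letter $\rho$ could be moved past the low letters to the front of a word of $\sigma$. So \eqref{eq:key} gives $\varepsilon(\rho^\vee,\sigma')\ge\sn_\sigma(\rho)$, as required.

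We obtain a reading $(w,w')$, where $w'$ consists of low letters with weakly decreasing exponents. By (b), these letters come from arrays of $\phi_{>t}$. They come from first rows, because the first box of a second row has larger exponent than the corner above it. Hence $\sn_\sigma(\rho)\le\sn_+(\rho)$, that is, $\sn_0(\rho)\le0$, whenever $e(\rho)>t/2$. Summing over $\rho,\rho\nu,\rho\nu^2,\dots$ gives $\sm_0(\rho)\le0$. Now use \eqref{eq:pos}.

\smallskip
\emph{Step 3: the order of the pole.}
Put $\delta=\tau_v\nu^{s_0}$. By (a), $\supp\delta^\vee$ consists of low letters. For $\rho\in\supp\delta$, Steps 1 and 2 give $\sm_0(\rho)=\sm_0(\rho\nu)=0$ and $\sm_0(\rho\nu^{-1})\le0$. So $d(\delta,\sigma)$ is at least the sum \eqref{eq:planch} formed with $\sm_+$. By multiplicativity of $\gamma$-factors, that sum is the order of the pole at $s_0$ of
\[
 \prod_{(\tau_i,b_i)\in\phi_{>t}}\frac{L_v(s-s_i,\tau\times\tau_i)\,L_v(-s-s_i,\tau\times\tau_i)}{L_v(1+s+s_i,\tau\times\tau_i)\,L_v(1-s+s_i,\tau\times\tau_i)}.
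\]
The denominators are evaluated at points $\ge1$, where they are holomorphic. Local $L$-factors have no zeros. So $d(\delta,\sigma)$ is at least the order of the pole of $\cL_v(s)$.

The letters in $\supp\delta$ are free. By Lemma~\ref{lem:op}(1), the operator for $(\rho^\vee,\sigma)$ is holomorphic for each $\rho\in\supp\delta$. The operator for $(\delta^\vee,\sigma)$ factors into these and into operators exchanging letters with exponents of opposite signs. Hence it is holomorphic, and $o(\delta,\sigma)\ge d(\delta,\sigma)$ by \eqref{eq:do}. Applying Lemma~\ref{lem:op}(2) to each letter of $w$ gives $o(\delta,\pi_v)\ge o(\delta,\sigma)$. \qed

\subsection{Proof of Proposition~\ref{prop:local} at a complex place}
Write $\langle p\rangle$ for the sum of the characters $\nu^x$ of $\CC^\times$ with $x=\frac{p-1}2,\dots,\frac{1-p}2$, and put $\kappa(z)=(z/\bar z)^{1/2}$. Let $\varphi_\phi$ and $\varphi_\Phi$ be the $L$-parameters associated to $\phi_v$ and $\Phi_v$. Let $\varphi_\pi$ and $\varphi_\Pi$ be the $L$-parameters of $\pi_v$ and $\Pi_v$. We claim that $\varphi_\Pi$ is obtained from $\varphi_\Phi$ by replacements
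\begin{equation}\label{eq:move}
 \langle p+2\rangle\oplus\langle p\rangle\ \rightsquigarrow\ (\kappa\oplus\kappa^{-1})\otimes\langle p+1\rangle,
\end{equation}
in which $p$ is $0$ or a part of $\lambda(\Phi)$.

By the main results of \cite{MR}, $\Pi_0$ is irreducibly induced from unitary characters and a special unipotent representation of good parity. The parameters of the latter are listed in \cite[\S2]{Ba}, under types B and C, and they have the stated form. It remains to see that \eqref{eq:ind} is irreducible. Here $\Xi$ is induced from characters with exponents $0<|e|<\half$, so no coordinate of its infinitesimal character has real part in $\half\ZZ$. After inverting some of these characters, we may assume that no root in the unipotent radical is integral. The exponents differ by less than $1$, so $\Xi$ is irreducible \cite[I.9]{MW2}. Then \eqref{eq:ind} is irreducible by Zhelobenko's criterion \cite[\S2.4]{MR}. This proves the claim.

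In the orthogonal case, twisting $\pi$ by an automorphic sign character changes neither $\phi$ nor the poles of $M_v(s)$. So we may assume that the lowest $K$-type of $\pi_v$ has sign $+1$ in Weyl's parametrisation. Then, in all cases, \cite[Theorem~2.8]{AB} gives
\begin{equation}\label{eq:AB}
 \varphi_\Pi=\varphi_\pi\oplus\textstyle\bigoplus_j\langle c_j\rangle.
\end{equation}

For an $L$-parameter $\varphi$ put $r(s,\varphi)=L(s,\tau_v\otimes\varphi)/L(s+1,\tau_v\otimes\varphi)$. Up to a constant, this is the product of $(s+\max(x,y))^{-1}$ over the characters $z^x\bar z^y$ in $\tau_v\otimes\varphi$. The maximum makes sense because $x-y\in\ZZ$.

Embed $\tau_v\nu^s\rtimes\pi_v$ in a principal series. It contains the lowest $K$-type of that series, which has multiplicity one. By reduction to $\SL_2(\CC)$, the operator $M_v(s)$ acts on this $K$-type by a non-zero constant times
\[
 r(s,\varphi_\pi)\,L(2s,\tau_v,R)/L(2s+1,\tau_v,R).
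\]
The last quotient is finite and non-zero at $s_0$. The function $r(s,\varphi_\phi)$ has a pole of the same order at $s_0$ as $\cL_v(s)$. By \eqref{eq:AB}, it therefore suffices to show that \eqref{eq:move} does not lower the order of the pole of $r$ at $s_0$.

Let $z^x\bar z^y$ be a character in $\tau_v$. If $x\ne y$, its contribution to $r$ depends only on the holomorphic exponents in \eqref{eq:move}, or only on the antiholomorphic ones. These do not change. If $x=y$, its contribution is multiplied by
\[
 \frac{s+x-(p+1)/2}{s+x+(p+1)/2}.
\]
Since $|\mathrm{Re}\,x|<\half$, this vanishes at $s_0$ only if $p=b-2$. But $b-2$ is positive and is not a part of $\lambda(\Phi)$. \qed

\section{Application to Global Arthur Packets}\label{sec:appl}

We return to all five families.

\begin{thm}\label{thm:upper}
Assume \eqref{H}. Every irreducible cuspidal automorphic representation $\pi$ of $\bG(X)(\AA)$ satisfies $\lambda(\phi_\pi)\le\Lambda(N)$.
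\end{thm}

\begin{proof}
For $E=F$, combine Theorem~\ref{thm:hole} and Proposition~\ref{prop:comb}.

For $E\ne F$ we follow the method of \cite{JL1}. By \cite[\S8]{GGS}, $\pi$ has a non-zero Fourier coefficient attached to a nilpotent element $f$ that lies in no proper Levi subalgebra defined over $F$. An $\mathfrak{sl}_2$-triple for $f$ gives $X=\bigoplus_jY_j\otimes S_j$, with $Y_j$ Hermitian or skew-Hermitian. The condition on $f$ says that each $Y_j$ is anisotropic. By \eqref{H} and the Hasse principle, $\dim Y_j\le2$. So the transpose $\mu$ of the Jordan type of $f$ is gapless.

At almost all split places, $\pi_v$ is a subquotient of a representation of $\GL_N(F_v)$ induced from a character of a Levi subgroup with block sizes $\lambda(\phi_\pi)$. It has a generalised Whittaker functional attached to $f$. By \cite{MW1}, $f$ lies in the closure of the corresponding Richardson orbit; see also \cite{JL2}. This means that $\lambda(\phi_\pi)\le\mu$. Now apply Lemma~\ref{lem:max}.
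\end{proof}

Let $t(a,b)$ be the least good integer $\ge b-a-1$. Then $T(t(a,b))$ is zero if $b\le a$, and is the right-hand side in Theorem~\ref{thm:B} otherwise.

\begin{cor}\label{cor:ab}
Assume \eqref{H}. If a global $A$-packet has a cuspidal member and its parameter has a $(\tau,b)$-factor with $\tau$ on $\GL_a$, then
\begin{equation}\label{eq:ab}
 N\ge ab+T(t(a,b)).
\end{equation}
\end{cor}

\begin{proof}
We may assume $b>a$. Write $\Lambda=\Lambda(N)$. By Theorem~\ref{thm:upper}, $\Lambda_1+\dots+\Lambda_a\ge ab$. Since $\Lambda$ is gapless, $\Lambda_a\ge b-a+1$. Since $\Lambda_a$ is good, it is at least $t(a,b)+2$. So the later parts have sum at least $T(t(a,b))$.
\end{proof}

\begin{rmk}\label{rmk:real}
Suppose that $F$ has a real place. Let $Y$ be a quadratic space of dimension $n$ that is definite there. A non-trivial automorphic sign character of $\rO(Y)(\AA)$ is cuspidal, and its first occurrence is on $\Sp_{2n}$ or $\Mp_{2n}$ according to the parity of $n$. The lift has a $(\chi,n+1)$-factor, so it attains the bound of \cite{Wu}. Compare \cite{PSR} and \cite[\S5]{JL1}. Thus Theorem~\ref{thm:upper} fails without \eqref{H}.
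\end{rmk}

\section{Extremal Global $A$-packets}\label{sec:ext}

The first occurrence of a cuspidal representation in a Witt tower is cuspidal. By the unramified correspondence, the larger of the two parameters is obtained from the smaller by adding a factor $(\chi,j)$ and twisting by a character. Here $j$ is the difference of their dimensions. We use these facts freely.

\begin{lem}\label{lem:down}
Let $\pi$ be cuspidal on $\bG(X)$. Suppose that $\phi_\pi$ has a factor $(\chi,b)$, with $\chi$ a character and $b\ge2$ larger than all other $b_i$. Then $\bG(X)$ has a dual partner $\bG(Y)$ with a cuspidal representation whose parameter is, up to a twist, $\phi_\pi$ with $(\chi,b)$ deleted.
\end{lem}

\begin{proof}
By \cite[Propositions~2.8 and~3.1, Theorem~4.4]{Wu}, a character twist of $\pi$ has a first occurrence on some $\bG(Y)$ with $j=N(X)-N(Y)\ge b$. Then $\phi_\pi$ has a factor $(\chi,j)$, so $j=b$.
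\end{proof}

The next lemma also follows from M{\oe}glin's construction of $A$-packets. Let $H$ be a split symplectic, split odd special orthogonal or quasi-split unitary group. For a $p$-adic $A$-parameter $\phi_v$, let $\phi_v^\Delta$ be the $L$-parameter obtained by restriction to the diagonal of the two copies of $\SL_2(\CC)$.

\begin{lem}\label{lem:supp}
Suppose that $\phi_v^\Delta$ is discrete, and let $\sigma$ be in its $L$-packet for $H(F_v)$. Then some member of the $A$-packet of $\phi_v$ has the same cuspidal support as $\sigma$.
\end{lem}

\begin{proof}
Expand the product of Speh representations attached to $\phi_v$ in standard modules. By the determinantal formula \cite{Ta}, the tempered module with parameter $\phi_v^\Delta$ has coefficient $\pm1$.

Twisted multiplicities are congruent to ordinary multiplicities modulo $2$. On matrices invariant under an involution of the index set, restriction to the fixed indices is multiplicative modulo $2$. So the inverse matrices are congruent too, and the coefficient in the expansion of the twisted character is odd.

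By transfer (\cite[\S2.2]{Ar}, \cite{Mok}), $\sigma$ has non-zero coefficient when the stable character of $\phi_v$ is expanded in standard modules of $H(F_v)$. These form a basis of the Grothendieck group, and each has a single cuspidal support. The lemma follows.
\end{proof}

\begin{prop}\label{prop:exist}
Fix one of the five families over any number field, and a value $N$ of $N(X)$ in it. Let $(a_i,b_i)$ be pairs of positive integers with $\sum a_ib_i=N$. Assume that $a_i$ is even if $b_i$ is not good, and that no three $b_i$ are equal. Suppose that there are representations $\xi_i$ of $\SL_2(\CC)$, with $\dim\xi_i\le a_i$ and with $\xi_i\ne0$ if $b_i\ge2$, such that
\[
 \bigoplus_i\xi_i\otimes S_{b_i}\cong\bigoplus_{j\in\st(m)}S_j
\]
for a good integer $m\ge0$. Then some group in the family has a cuspidal representation with parameter $\boxplus_i(\tau_i,b_i)$, where $\tau_i$ is on $\GL_{a_i}$.
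\end{prop}

\begin{proof}
\emph{Reduction to $H$.} Add the pairs $(1,m+2),\dots,(1,m+2k)$, each with $\xi=S_1$. Take $k$ odd for the metaplectic and even orthogonal families, and even otherwise. We can choose $k$ so that the number of parts of $\st(m+2k)$ is $0$ or $3$ modulo $4$. By Lemma~\ref{lem:down}, applied $k$ times, it suffices to treat the enlarged data. So we may assume that the number of parts of $\st(m)$ is $0$ or $3$ modulo $4$, and construct the representation on a group $H$ as above. A representation of an odd special orthogonal group extends to the full orthogonal group.

\emph{Choice of the $\tau_i$.} Fix three finite places $u,v,w$, non-split in $E$ if $E\neq F$. At each of them we prescribe a parameter of dimension $a_i$, which is a sum of distinct irreducible conjugate self-dual representations of sign $(-1)^{m-b_i}$.
\begin{itemize}
\item At $v$, take $\xi_i\oplus\zeta_i$, where $\zeta_i$ is a representation of the Weil group that does not contain the trivial character.
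\item At $u$, take a representation of the Weil group. If $E=F$ and $a_i$ is even, take one with no constituent of dimension one.
\item At $w$, take a twist of $S_{a_i}$ by a character. This is impossible only if $E=F$, $a_i$ is even and the sign is $+1$. In that case take the sum of $S_{a_i-1}$ and a non-trivial quadratic character.
\end{itemize}
When $b_i=b_{i'}$ with $i\ne i'$, we make the two choices at $u$ disjoint, and likewise $\zeta_i$ and $\zeta_{i'}$. All this is possible. For $E\ne F$ there are infinitely many characters of each sign. For $E=F$ there are infinitely many irreducible two-dimensional representations of each sign, and at least three non-trivial quadratic characters.

Up to a global character twist, these are discrete parameters of a quasi-split classical group over $F$. Discrete series at finitely many finite places are local components of a cuspidal representation \cite{Cl,Sh}. The members of a local $A$-packet have the infinitesimal character of the parameter \cite{M09,AGIKMS}. So the choice at $u$ forces the global parameter to be generic, and it then has the prescribed localisations. The choices at $u$ and $w$ force it to be simple. Call it $\tau_i$.

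Put $\phi=\boxplus_i(\chi\tau_i,b_i)$. We choose the character $\chi$ so that $\phi$ has trivial determinant if $H$ is symplectic, and the correct sign if $H$ is unitary. Then $\phi$ is an elliptic parameter for $H$.

\emph{Choice of the local components.} The parameter $\phi_v^\Delta$ is discrete, and its $\chi_v$-isotypic part is $\bigoplus_{j\in\st(m)}\chi_v\otimes S_j$. Give these summands the signs $-,+,-,\dots$, beginning with the smallest, and give all other summands the sign $+$. The product of the signs is $+1$, so they define a discrete series of $H(F_v)$. Its $\chi_v$-isotypic part has no gaps and has alternating signs. By M{\oe}glin's description of the cuspidal support \cite{M07,Xu}, no character $\chi_v\nu^x$ with $x$ real occurs in its cuspidal support. By Lemma~\ref{lem:supp}, some $\pi_v$ in the $A$-packet of $\phi_v$ has the same property.

The parameter $\phi_u$ is multiplicity-free, so the global component group injects into the local one. It is also trivial on the Deligne $\SL_2$. Its packet is therefore Aubert dual to a discrete $L$-packet, and realises every character of the component group \cite{AGIKMS}. Choose members at all other places, almost all unramified, and then choose $\pi_u$ to satisfy the multiplicity formula (\cite[Theorem~1.5.2]{Ar}, \cite[Theorem~2.5.2]{Mok}). We obtain a representation $\pi$ in the discrete spectrum.

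\emph{Cuspidality.} If $\pi$ is not cuspidal, its cuspidal support contains a cuspidal representation of a general linear group. By the theorem of Jacquet and Shalika, this is some $\chi\tau_i\nu^x$. We may take $b_i\ge2$. This is clear if $x\ne0$. If $x=0$, then $\tau_i$ occurs in two factors, and these have different values of $b$. Since $\xi_i\ne0$, a real twist of $\chi_v$ occurs in the cuspidal support of $\pi_v$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:ab}
Fix a family over any number field and a value $N$ of $N(X)$ in it. Let $a,b$ satisfy \eqref{eq:ab}, with $a$ even if $b$ is not good. Then some $\bG(X)$ in the family with $N(X)=N$ has a cuspidal representation with a $(\tau,b)$-factor, where $\tau$ is on $\GL_a$.
\end{thm}

\begin{proof}
Put $\alpha=\alpha(a,b)$. Then $\st(b-\alpha-1)=\st(t(a,b))$. Apply Proposition~\ref{prop:exist} to the pairs $(a,b)$ and $(N-ab,1)$, omitting the second if $N=ab$. Take $\xi_1=S_\alpha$, $\xi_2=\bigoplus_{j\in\st(t(a,b))}S_j$ and $m=b+\alpha-1$.
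\end{proof}

\begin{thm}\label{thm:attained}
Assume \eqref{H}. In each family, and for each positive value $N$ of $N(X)$, some $\bG(X)$ has a cuspidal representation of type $\Lambda(N)$.
\end{thm}

\begin{proof}
Let $E=F$. The distinct parts of $\Lambda(N)$ are those of $\st(\ell)$. Apply Proposition~\ref{prop:exist} with these as the $b_i$, their multiplicities as the $a_i$, and every $\xi_i=S_1$.

Let $E\ne F$. We build \eqref{eq:LU} from its smallest part upwards by successive first occurrences, in the manner of \cite{M94}. Let $\sigma$ be cuspidal on $\rU(Y)$ with $\dim Y=n$. If a first occurrence of $\sigma$ has dimension $n+j$ with $j>0$, then Theorem~\ref{thm:upper} gives $T(j)\le n+j$. That is,
\begin{equation}\label{eq:j}
 T(j-2)\le n.
\end{equation}

\emph{Steps of size two.} Suppose that $\sigma$ is a theta lift from a space $Z$ of dimension $n-j_0$, where $j_0\ge0$ and $n<T(j_0+1)$. Keep the splitting characters. Take a Witt tower of the same parity as $Z$ that differs from the tower of $Z$ at a finite place. The conservation relation \cite{SZ} gives $j\ge j_0+2$, and \eqref{eq:j} gives $j=j_0+2$.

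We start with $Z=0$ and $n=j_0\in\{0,1\}$. Repeating the step, we get for each $c\ge1$ a cuspidal $\sigma$ with parameter $\boxplus_{l\in\st(c)}(\chi',l)$, for a single character $\chi'$. This settles the case $N=T(\ell)$. In the remaining case it suffices to add the part $c+1$ to this $\sigma$. Further steps of size two then add $c+3,\dots,\ell$.

\emph{The step of size one.} There is a conjugate symplectic Hecke character $\eta$ of $E$ which has root number $-1$ and is trivial on the maximal compact subgroup at each archimedean place. Indeed, the conjugate symplectic characters form a torsor under the automorphic characters of $\rU(1)$. The latter can be prescribed on the maximal compact subgroup of $\rU(1)(\AA)$ away from one split finite place. For an additive character trivial on $\AA_F$, the split places contribute $1$ to the root number. At an inert place both signs occur \cite[\S3]{GGP}.

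Lift $\sigma$ to any Witt tower compatible with the splitting character $\chi=\chi'\eta^{-1}$. Then $j\equiv c+1\pmod 2$. We have $j\ge0$, since $\chi$ does not occur in $\phi_\sigma$, and $j\le c+1$ by \eqref{eq:j}. Suppose that $j\le c-1$. The Rallis inner product formula \cite{GQT,Y} shows that the complete $L$-function $L(s,\sigma\times\chi^{-1})$ does not vanish at $s=\half(j+1)$. On the other hand,
\[
 L^S(s,\sigma\times\chi^{-1})=\prod_{l\in\st(c)}\ \prod_{k=0}^{l-1}L^S\bigl(s+\tfrac{l-1}2-k,\eta\bigr)
\]
is a product of entire functions, and one of them takes the value $L^S(\half,\eta)=0$ at that point. Since $\sigma$ is an iterated theta lift, its local components have the infinitesimal characters given by $\phi_\sigma$. By the choice of $\eta$ at infinity, all poles of the local $L$-factors have real part in $\half(c-1)+\ZZ$. This set does not contain $\half(j+1)$. So the complete $L$-function vanishes there, a contradiction. Hence $j=c+1$.
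\end{proof}

\begin{rmk}
In Theorems~\ref{thm:ab} and~\ref{thm:attained} one cannot always prescribe $X$. For $\dim X=3$, the type $[2]$ occurs in the cuspidal spectrum of $\rO(X)$ only if $X$ is anisotropic.
\end{rmk}

\end{document}
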